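# Recovering Planted Cliques and Communities with Little Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast algorithms for planted problems typically find a small seed, store it, and complete it to the full solution. We ask whether this memory is necessary for algorithms that may read any entry of the input, in any order, as often as they like.

1. *Can a planted clique be recovered in sublinear time and logarithmic space at once?*
2. *Can the cost of limited memory be proved without a hardness assumption?*

Assuming the Planted Clique Conjecture at all constant edge densities, a logspace algorithm needs time $n^{3-o(1)}/k^2$ to recover a clique of size $k$ planted in $G(n,\frac12)$. Degree counting matches this bound. For $k=\widetilde\Theta(\sqrt n)$ the bound is $n^{2-o(1)}$, although $O(\log^2 n)$ bits suffice for time $\widetilde O(n^{3/2})$. With no assumption, $o(\log^2 n)$ bits force time $n^{2-o(1)}/k$.

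For two communities planted with bias $\mu$ in an $n\times n$ bipartite graph, we prove unconditionally that time $T$ and space $S$ satisfy $TS=\widetilde\Omega(n/\mu^4)$, for $S$ up to nearly $\mu^{-2}$. This is tight for $\mu=\widetilde\Omega(n^{-1/4})$. At the spectral threshold it reads $TS=\widetilde\Omega(n^3)$, so every algorithm with $n^{1-\Omega(1)}$ bits of memory needs time polynomially larger than the size of its input.

## 1 Introduction

Mardia, Asi and Chandrasekher [MAC20] showed that a planted clique of size $k\ge C\sqrt{n\log n}$ can be recovered in time $\widetilde O(n+n^3/k^3)$, and asked for the smallest running time any algorithm can achieve. Their algorithm finds about $\log n$ clique vertices and then lists the common neighbours of these vertices. Storing this seed takes about $\log^2 n$ bits.

Mardia [Mar21] studied recovery in logarithmic space, which for these clique sizes is possible by counting degrees. Even when the degrees are estimated from a sample, that approach takes time about $n^3/k^2$. Near the threshold, this is the cost of reading the whole graph.

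We show that the two kinds of efficiency conflict. Our lower bounds hold for general branching programs, and hence for random access machines with read-only input. We place no restriction on the order of the queries or on how often they are repeated.

### 1.1 Our Contribution

| Problem | Space | Time lower bound | Time upper bound |
|---|---|---|---|
| Clique | $O(\log n)$ | $n^{3-o(1)}/k^2$, conditional (Theorem 1) | $\widetilde O(n^3/k^2)$ |
| Clique | $o(\log^2 n)$ | $n^{2-o(1)}/k$ (Theorem 2) | $\widetilde O(n^3/k^2)$ |
| Clique | $O(\log^2 n)$ | $\Omega(n+n^2/k^2)$ [RS20] | $\widetilde O(n+n^3/k^3)$ |
| Communities | $S\le c\mu^{-2}/\log^2 n$ | $\widetilde\Omega\big(n/(\mu^4S)\big)$ (Theorem 3) | $\widetilde O\big(n/(\mu^4S)\big)$ |

The upper bounds assume $k\ge15\sqrt{n\ln n}$ and $\mu\ge C(\log n/n)^{1/4}$.

**Algorithms:** The upper bounds are elementary. The ones for cliques follow [Kuč95, MAC20], and we include them to account for their memory.

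**Impossibility Results:** Theorem 1 determines the running time exponent of logspace clique recovery. In logarithmic space, each further clique vertex costs about $(n/k)^3$ steps, so finding one does essentially nothing to help find the next.

Theorem 2 shows unconditionally that the seed cannot be shrunk. Let $k=n^\kappa$ with $\frac12<\kappa<1$. Any algorithm whose running time is within a factor $n^{o(1)}$ of that of [MAC20] uses $\Omega(\log^2 n)$ bits.

When the signal is weak, the seed has polynomial size and the effect is much larger. Theorem 3 gives an unconditional tradeoff over a polynomial range of memory sizes. At $\mu=C/\sqrt n$, the power method finds correlated labels in time $\widetilde O(n^2)$ with $\widetilde O(n)$ bits. We show that nearly linear time requires $\widetilde\Omega(n)$ bits, and that $n^{o(1)}$ bits force time $n^{3-o(1)}$.

The results have limits. Theorem 1 assumes the conjecture at every constant density, and it covers only logarithmic space. Theorem 3 concerns the bipartite model. All three theorems are about recovery and say nothing about detection.

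### 1.2 Open problems

1. Theorems 1 and 2 are a factor $n/k$ apart.
   > *Does the bound of Theorem 1 hold for all space $o(\log^2 n)$?*
2. The proof of Theorem 3 uses that the columns are independent given the row labels.
   > *Does the same tradeoff hold in the non-bipartite block model?*
3. For $\mu\ll n^{-1/4}$ and small $S$, we have no algorithm matching Theorem 3.
   > *What is the true cost of small memory near the spectral threshold?*

## 2 Related work

Rácz and Schiffer [RS20] showed that clique recovery takes $\widetilde\Theta(n+n^2/k^2)$ queries when computation is free. Huleihel, Mazumdar and Pal [HMP21] studied the query complexity of dense subgraphs. Computational query lower bounds appear in [MAC20] for non-adaptive rectangular algorithms, and in [MVW24] for non-adaptive low-degree algorithms. Query bounds alone cannot give our results, since with enough memory the problems are solved with far fewer queries than our time bounds.

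Memory lower bounds for learning and for planted problems are known in streaming models [Raz16, RWYZ21, GHPS26], where the algorithm cannot revisit entries at will. We know of no earlier tradeoff for our problems that allows repeated random access.

We use the method of Borodin and Cook [BC82], which was developed further for combinatorial and algebraic problems in [Bea91, Abr91]. It needs a long output. For single-output functions, polynomially superlinear tradeoffs are a long-standing open problem (see [GSV26]).

Several other ideas come from earlier work.

- Assuming hardness at every constant density, and giving each new vertex a random parent in a smaller instance, follow Hajek, Wu and Xu [HWX15].
- Splitting a sparse graph into independent dense copies is a form of the graph cloning of [BBH18].
- The padding and concentration step in Lemma 6.2 adapts the embedding reduction of Hirahara and Shimizu [HS24].
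- Lemma 6.4 adapts the principle that stable procedures cannot overfit [DFH+15], and the martingale analysis of privacy loss [DRV10].

## 3 Our techniques

Cut a run of the algorithm into short stages. If the run is fast, some stage produces many correct outputs. A stage is determined by its starting memory state, and there are only $2^S$ states. It therefore suffices to show that each *fixed* stage produces many correct outputs with probability well below $2^{-S}$.

### 3.1 Cliques

Write $\rho=k/n$. Treating a stage as an arbitrary decision tree gives Theorem 2. That argument stops at stages of length $\rho^{-2}$, because a slightly deeper tree finds the clique by exhaustive search.

A stage of a logspace program, however, is also a polynomial-size circuit. We use this to lengthen the stages to nearly $\rho^{-3}$. We hash the vertices into a hard instance on slightly fewer than $\rho^{-2}$ vertices, and use its edges to answer queries.

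Hashing fails for a clique vertex that is queried about $\rho^{-2}$ times. The stage meets such a vertex with inverse polynomial probability, which is far too large to ignore in a union bound over states. We therefore build a constant number of spare rows that are adjacent to the whole clique, and we guess which heavily queried vertices should receive them. Each guess costs a factor of less than $1/\rho$ and names a vertex of the hidden clique. The conjecture forbids this.

### 3.2 Communities

Given the column labels, one row label can be learned with about $\mu^{-2}$ queries. We instead condition on the other *row* labels and average over the columns. Each query then carries only about $\mu^4$ bits about any given row. We show that, with overwhelming probability, flipping any $m$ row labels changes the likelihood of a stage's entire history by at most $e^{\eta m}$, for a small constant $\eta$. Hence the stage cannot predict $m$ labels, even for rows that it chooses adaptively.

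## 4 Notation and Technical Definitions

We write $\log$ for the base 2 logarithm and $\ln$ for the natural one. A tilde hides powers of $\log n$. Throughout, $n$ is sufficiently large.

**Definition 4.1 (Planted clique).** The graph $G(n,p,k)$ is $G(n,p)$ with all edges added inside a uniformly random set $K$ of $k$ vertices. An algorithm *approximately recovers* the clique if it writes a list of at most $2k$ vertices that includes at least $k/2$ distinct vertices of $K$.

In the *iid model*, $p=\frac12$ and each vertex joins $K$ independently with probability $\rho=k/n$. Conditioning on $|K|=k$ gives $G(n,\frac12,k)$. Since $k$ is the most likely value of $|K|$, every event $E$ satisfies
$$\Pr\nolimits_{G(n,1/2,k)}[E]\le(n+1)\Pr\nolimits_{\rm iid}[E].\tag{1}$$

**Definition 4.2 (Two communities).** Let $0<\mu\le\frac12$, and let $x,y\in\{\pm1\}^n$ be independent and uniform. Given $x$ and $y$, the entries $A_{uv}\in\{\pm1\}$ are independent with mean $\mu x_uy_v$. An algorithm achieves *overlap* $\gamma$ if it writes one label $\hat x_u\in\{\pm1\}$ for each row $u$, in any order, and $|\langle\hat x,x\rangle|\ge\gamma n$.

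**Conjecture 4.3 (Planted Clique Conjecture).** Fix $p\in(0,\frac12]$ and $\delta>0$, and let $k(N)\le N^{1/2-\delta}$. Every family of polynomial-size randomized circuits distinguishes $G(N,p)$ from $G(N,p,k(N))$ with advantage $o(1)$.

### 4.1 Model of Computation

A *branching program* with time $T$ and space $S$ is a directed acyclic graph with one start node, at most $2^S$ nodes, and no path longer than $T$. Each non-terminal node queries one input entry and has one outgoing edge for each answer. Each edge may write one output symbol, which is a vertex or a labelled row. We assume $S\ge\log n$.

A random access machine with read-only input, write-only output, time $T$ and $S_0$ bits of working memory gives such a program with $S=S_0+O(\log(nT))$. Our inputs are random, so a randomized algorithm can be made deterministic by fixing its best coins.

**Definition 4.4 (Stages).** Fix positive integers $Q$ and $M$. For a node $w$, let $\mathcal T_w$ be the decision tree that follows the program from $w$ until it has taken $Q$ steps, written $M$ symbols, or halted. The tree remembers answers, so it never repeats a query.

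A run that writes $\Lambda$ symbols splits into at most
$$T/Q+\Lambda/M+1\tag{2}$$
stages, and each stage is the run of some $\mathcal T_w$ on the same input. We always analyse $\mathcal T_w$ under the original input distribution, without conditioning on the program reaching $w$.

## 5 Algorithms

**Proposition 5.1.** *Let $k\ge15\sqrt{n\ln n}$. With probability $1-o(1)$, the clique in $G(n,\frac12,k)$ can be recovered exactly*

*(a) in space $O(\log n)$ and time $\widetilde O(n^3/k^2)$;*

*(b) in space $O(\log^2 n)$ and time $\widetilde O(n+n^3/k^3)$.*

*Proof.* Let $d=\lceil200\rho^{-2}\ln n\rceil\le n$. A vertex *passes* if it has more than $d/2+\rho d/5$ neighbours in $[d]$. With high probability $|K\cap[d]|\ge0.9\rho d$. Hoeffding's inequality then shows that each vertex is misclassified with probability at most $e^{-0.08\rho^2d}\le n^{-16}$. Testing every vertex gives (a).

For (b), test vertices in order until $t=\lceil3\log n\rceil$ have passed. With high probability this takes $O(t/\rho)$ tests and finds the first $t$ vertices of $K$. Store them, and write them together with all their common neighbours. Some vertex outside $K$ is adjacent to the first $t$ vertices of $K$ with probability at most $n2^{-t}$. ∎

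**Proposition 5.2.** *There is a constant $C$ such that the following holds. Let $\mu\ge C(\log n/n)^{1/4}$, and let $s\le\mu^{-2}$ be odd. With probability $1-o(1)$, the labels $x$ can be recovered up to sign in space $O(s\log n)$ and time $\widetilde O(n/(\mu^4s))$.*

*Proof.* Let $D=\lceil C_1\mu^{-4}\ln n\rceil\le n$, where $C_1$ is a large constant. For $u\le s$, store $\hat x_u=\operatorname{sign}\sum_{v\le D}A_{1v}A_{uv}$. For $u\ne1$ the summands are independent with mean $\mu^2x_1x_u$. So with high probability $\hat x_u=x_1x_u$ for all $u\le s$, and we analyse the rest with these values.

Process the other rows in batches of $s$, keeping one counter per row of the batch. For each $v\le\lceil D/s\rceil$, compute $g_v=\operatorname{sign}\sum_{i\le s}\hat x_iA_{iv}$ and add $A_{uv}g_v$ to the counter of each row $u$. Write the signs of the counters.

Let $\phi(t)$ be the mean of the majority of $s$ independent signs with mean $t$. For $0\le t\le\mu$,
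$$\phi'(t)=s\binom{s-1}{(s-1)/2}2^{1-s}(1-t^2)^{(s-1)/2}=\Omega(\sqrt s).$$
Given $x$ and $y$, the signs $x_1x_uA_{uv}g_v$ are therefore independent over $v$ with mean $\mu\phi(\mu)=\Omega(\mu^2\sqrt s)$. By Hoeffding's inequality, all labels are correct with high probability. The number of queries is $O(sD+nD/s)$, and $s^2\le\mu^{-4}\le n$. ∎

## 6 Impossibility results

**Theorem 1.** *Assume Conjecture 4.3. Fix $c>0$ and $0<\epsilon<1$, and let $k\ge\sqrt n$. Every branching program with space at most $c\log n$ that approximately recovers the clique in $G(n,\frac12,k)$ with probability at least $1/n$ has time $T>n^{3-\epsilon}/k^2$.*

**Theorem 2.** *Let $k\ge\sqrt n$. Every branching program with space $S$ that approximately recovers the clique in $G(n,\frac12,k)$ with probability at least $1/n$ has time*
$$T\ge\frac{n^2}{k}\,2^{-O(\sqrt S)}.$$

**Theorem 3.** *For every $\gamma\in(0,1]$ there is $c>0$ such that the following holds. Let $n^{-1/2}\le\mu\le\frac12$ and $S\le c\mu^{-2}/\log^2 n$. Every branching program with space $S$ that achieves overlap $\gamma$ with probability at least $1/n$ has time*
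$$T\ge\frac{c\,n}{\mu^4\,S\log^2 n}.$$

We begin with Theorem 2, whose proof is the shortest.

### 6.1 An unconditional lower bound for cliques

**Lemma 6.1.** *In the iid model, consider a decision tree that makes $Q\le16^{-t}\rho^{-2}$ queries and writes $M\le4^{-t}\rho^{-1}$ vertices. It writes $t$ distinct clique vertices with probability at most $2^{t-t^2}$.*

*Proof.* We run the tree with a genie who maintains a set $Z\subseteq K$, initially empty.

- When the tree queries two vertices outside $Z$, the genie says whether both are in $K$. If so, both join $Z$.
- When the tree writes a vertex outside $Z$, the genie says whether it is in $K$. If so, it joins $Z$.
- When a vertex joins $Z$, its whole row is revealed.

Fix a history with $|Z|=j$. The sets $K$ consistent with it contain $Z$, and they remain consistent when a vertex of $K\setminus Z$ is deleted. For each of them, the revealed pairs inside $K$ are exactly those that meet $Z$. The likelihood of the history is thus proportional to $2^{j|K\setminus Z|}$.

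So the posterior of $K\setminus Z$ is a product measure with odds $2^j\rho/(1-\rho)$, conditioned on a family closed under deletion. Compare each set containing a vertex $v\notin Z$ with the same set minus $v$. This shows that $v\in K$ with probability at most $2^j\rho$, even given the status of any other vertex. A pair outside $Z$ therefore lies in $K$ with probability at most $4^j\rho^2$.

Suppose $j<t$. The probability that $|Z|$ next grows by two is at most $Q4^j\rho^2\le4^{-t}$. The probability that it next grows by one is at most $M2^j\rho\le2^{-t}$. At most $2^t$ sequences of increments bring $|Z|$ to $t$ or more for the first time, and each has probability at most $2^{-t^2}$. ∎

*Proof of Theorem 2.* Let $t=\lceil2\sqrt S\rceil+1$, so that $t^2-t\ge S+3\log n$. If $\rho^{-1}<16t\,4^t$, the theorem follows from $T\ge k/2$, because $n^2/k=k\rho^{-2}$.

Otherwise take $Q=\lfloor16^{-t}\rho^{-2}\rfloor$ and $M=16t$. Note that $4^t\le\sqrt n$, so $t\le k/8$. By Lemma 6.1 and (1), some $\mathcal T_w$ writes $t$ distinct clique vertices with probability at most $2^S(n+1)2^{t-t^2}<1/n$. Hence there is a successful run in which no stage does so. By (2),
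$$\frac k2\le t\Big(\frac TQ+\frac{2k}{16t}+1\Big)\le\frac{tT}Q+\frac k4.$$
Thus $T\ge kQ/(4t)\ge k\rho^{-2}16^{-t}/(8t)$. ∎

### 6.2 The Planted Clique Conjecture controls rare events

The conjecture concerns constant advantage, while we need to bound polynomially small probabilities. The next lemma closes this gap.

Fix integers $r,j\ge1$ and $0<\delta<\frac18$, and let $k_0=\lceil N^{1/2-\delta}\rceil$. A *layered graph* $H$ consists of $r$ graphs $H_1,\dots,H_r$ on $[N]$. We consider two experiments.

- *Null:* the layers are independent copies of $G(N,\frac12)$, and $\tau$ is a uniform ordered tuple of $j$ distinct vertices.
- *Planted:* one uniform set $K_0$ of size $k_0$ is then made a clique in every layer, and $\tau$ is instead a uniform ordered tuple of $j$ distinct vertices of $K_0$.

**Lemma 6.2.** *Assume Conjecture 4.3, and fix $C$ and a polynomial size bound. For large $N$, let $\mathcal C$ be any randomized circuit within this bound. If it accepts $(H,\tau)$ with probability $p_0$ in the null experiment and $p_1$ in the planted experiment, then*
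$$p_1\le N^{4\delta j}p_0+N^{-C}.$$

*Proof.* Suppose this fails for infinitely many $N$. Then $p_1>N^{-C}$ and $p_0<N^{-4\delta j}p_1$. Put
$$p=2^{-r},\qquad \ell=\lceil\log^2N\rceil,\qquad N'=k_0+\lfloor(N-k_0)/\ell\rfloor.$$
We distinguish $G(N',p)$ from $G(N',p,k_0)$ with error $o(1)$. Since $k_0\le(N')^{1/2-\delta/2}$, this contradicts the conjecture.

**Step 1: a list of tuples.** Given $G$, build a layered graph as follows. An edge of $G$ is placed in all layers. A non-edge receives a uniform choice among the other $2^r-1$ patterns. Add $N-N'$ new vertices, with independent uniform patterns on all new pairs, and apply a uniform permutation.

For a tuple $\tau$ of $j$ distinct vertices of $G$, let $f_G(\tau)$ be the probability that $\mathcal C$ accepts this layered graph together with the image of $\tau$. We hard-wire a close approximation of $p_1$. With polynomially many trials we compute, with high probability, a list $\mathcal L$ such that
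$$\{f_G\ge p_1/2\}\subseteq\mathcal L\subseteq\{f_G\ge p_1/4\}.$$
Let $w=N^{1-3\delta}$. In the null case $\mathbb Ef_G(\tau)=p_0$, so the set on the right has expected size at most $4N^{j(1-4\delta)}$. Hence $|\mathcal L|\le w^j$ with high probability.

In the planted case, fix $K_0$ and a tuple $\tau$ inside it, and let $E$ be the event that $\mathcal C$ accepts. Then $\Pr[E]=p_1$. Before the permutation is applied, choose $\ell$ disjoint blocks $B_i$ of $N'-k_0$ non-clique vertices, with $B_1=V(G)\setminus K_0$. Let $G_i$ be the intersection of the layers on $K_0\cup B_i$.

The graphs $G_i$ are independent, they play symmetric roles, and $G_1=G$. Relative entropy with respect to a product measure is superadditive, so
$$\ell\cdot\mathrm{KL}\big(\mathrm{Law}(G\mid E)\,\big\|\,\mathrm{Law}(G)\big)\le\ln(1/p_1)\le C\ln N.$$
The density of the first law with respect to the second is $f_G(\tau)/p_1$. By Pinsker's inequality, $\Pr[f_G(\tau)<p_1/2]=o(1)$. By Markov's inequality, with high probability $\mathcal L$ contains at least half of the tuples inside $K_0$.

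**Step 2: small vertex sets.** If $|\mathcal L|>w^j$, answer "planted". Otherwise, for a prefix $\sigma$, let $\nu(\sigma)$ be the number of members of $\mathcal L$ that extend it. For each $\sigma$ of length less than $j$ with $\nu(\sigma)>0$, put
$$W_\sigma=\{v:\nu(\sigma v)\ge\nu(\sigma)/w\}.$$
Then $|W_\sigma|\le w$.

For $\tau\in\mathcal L$, the $j$ ratios $\nu(\tau_1\cdots\tau_i)/\nu(\tau_1\cdots\tau_{i-1})$ have product $1/|\mathcal L|\ge w^{-j}$. So $\tau_i\in W_{\tau_1\cdots\tau_{i-1}}$ for some $i$. In the planted case, one value of $i$ works for at least a $1/(2j)$ fraction of the tuples inside $K_0$. Averaging over the prefix shows that some $W_\sigma$ contains at least $(k_0-j)/(2j)$ clique vertices.

**Step 3: a spectral test.** Let $B$ be the adjacency matrix of $G$ with $p$ subtracted from each off-diagonal entry. In the planted case, some $W_\sigma$ has $\|B[W_\sigma]\|=\Omega(k_0)$. In the null case, Lemma 7.1 shows that with high probability every set $W$ of size at most $w$ has $\|B[W]\|\le4\sqrt{w\ln N}=o(k_0)$. Approximating the polynomially many norms $\|B[W_\sigma]\|$ distinguishes the two cases. ∎

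### 6.3 A tight lower bound for cliques in logarithmic space

**Lemma 6.3.** *Assume Conjecture 4.3. Fix $\alpha\in(0,\frac12)$, $\beta>0$, $C>0$ and a polynomial size bound, and let $m=\lceil3(C+1)/(\alpha\beta)\rceil$. Let $n^{-1/2}\le\rho\le n^{-\beta}$. Consider a decision tree whose next action is computed by a circuit within the size bound. Suppose it makes $Q\le\rho^{-3+2\alpha}$ queries and writes $M\le\rho^{-1+\alpha}$ vertices. In the iid model, it writes $m$ distinct clique vertices with probability at most $n^{-C}$.*

*Proof.* Set
$$D=\lceil\rho^{-2+\alpha}\rceil,\qquad N=\lceil\rho^{-2+\alpha/2}\rceil,\qquad \delta=\alpha/40,\qquad k_0=\lceil N^{1/2-\delta}\rceil.$$
The numbers $N$ and $n$ are polynomially related. We use $r=2s^2$ layers, where $s$ is a constant chosen at the end.

A vertex is *promoted* the first time it is written or has taken part in $D$ answered queries. Ties are broken by vertex number. At most $L=3\rho^{-1+\alpha}$ vertices are promoted.

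For $I=\{i_1<\dots<i_m\}$, let $E_I$ be the event that the first $m$ promoted clique vertices are the $i_1$-th, …, $i_m$-th promoted vertices. If the tree writes $m$ distinct clique vertices, then $E_I$ occurs for one of at most $L^m$ sets $I$. Fix such a set $I$.

**Step 1: the simulation.** The simulator receives a layered graph $H$ and a vertex $a^*$. Independently for each $v\in[n]$, it draws

- a uniform *hash* $h(v)\in[N]\setminus\{a^*\}$;
- a string $\xi_v\in\{0,1\}^m$, set to $1^m$ with probability $\rho$ and drawn uniformly otherwise;
- a bit $c_v$ with mean $\kappa$.

Call $v$ *eligible* if $\xi_v=1^m$ and $c_v=1$. The number $\kappa$ is defined by
$$\kappa\,\big(\rho+(1-\rho)2^{-m}\big)\,\frac{k_0-1}{N-1}=\rho.$$
We have $\kappa\le1$, because $(k_0-1)/(N-1)\ge\frac14\rho^{1-\alpha/5}\ge2^m\rho$. Rounding these probabilities to $n$ binary digits has a negligible effect.

The simulator runs the tree. It calls the $i_j$-th promoted vertex $v_j$, and says that this vertex is *declared*. It stops when $v_m$ is defined or the tree halts. A query $\{u,v\}$ is answered by the first rule that applies.

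1. If an endpoint is promoted but not declared, answer with a fresh fair coin.
2. If $u=v_j$ is declared, answer with the $j$-th bit of $\xi_v$. If both endpoints are declared, use the smaller $j$.
3. Otherwise, increase the *load* of the unordered pair $\{h(u),h(v)\}$ by one, and let $\ell$ be its new value.
   - If $\ell>r$, record an *overflow* and answer with a fresh coin.
   - If $\ell\le r$ and both endpoints are eligible, answer $H_\ell(h(u),h(v))$. Here $H_\ell(a,a)$ is read as $H_\ell(a,a^*)$.
   - In the remaining case, answer with a fresh coin.

No bit of $H$ is read twice, and no bit of any $\xi_v$ is used as an answer twice.

**Step 2: comparison with the real run.** Suppose $H$ is planted and $a^*$ is uniform in $K_0$. Define
$$K=\{v\text{ eligible}:h(v)\in K_0\}.$$
By the choice of $\kappa$, each vertex lies in $K$ independently with probability $\rho$. Moreover,
$$\Pr[\xi_v=z,\ v\notin K]=(1-\rho)2^{-m}\qquad\text{for every }z\in\{0,1\}^m.$$
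So given $K$, the strings $\xi_v$ equal $1^m$ on $K$ and are independent and uniform elsewhere.

Say that a run is *on track* as long as each promoted vertex is in $K$ exactly when it is declared. Consider a corrected simulator, which answers an overflowing query with $1$ when both endpoints are in $K$.

While its run is on track, rules 1 and 3 return $1$ on pairs inside $K$ and a fresh uniform bit on all other pairs. This holds conditionally on $K_0$, $a^*$, $h$, $\xi$ and $c$. The law of the on-track part of the run therefore depends only on $K$ and $\xi$.

Now average over $\xi$ given $K$. Under rule 2 the declared endpoint is in $K$. The answer is $1$ if the other endpoint is in $K$, and it is an unused uniform bit otherwise. Hence $K$ and the on-track part of the corrected run have the same joint law as in the iid model.

The event $E_I$ says that the run stays on track until $v_m$ is defined. The two simulators agree until the first overflow. Thus
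$$\Pr\nolimits_{\rm iid}[E_I]\le\Pr[\text{overflow}]+\Pr[v_m\text{ is defined and }h(v_1),\dots,h(v_m)\in K_0],\tag{3}$$
where the right side refers to the actual simulator on a planted $H$.

**Step 3: the null experiment.** If $H$ is null, rules 1 and 3 always return fresh uniform bits. The run of the tree is then independent of $h$, given $a^*$.

The rule 3 queries form a graph with at most $Q$ edges and maximum degree at most $D$. An overflow gives more than $2s^2$ of its edges with the same hashed pair. Among these edges there is a star with $s$ edges or a matching with $s$ edges. The leaves of such a star all have the same hash. Hence
$$\Pr\nolimits_{\rm null}[\text{overflow}]\le2Q\Big(\frac D{N-1}\Big)^{s-1}+Q\Big(\frac{2Q}{(N-1)^2}\Big)^{s-1}\le3Q\,(3\rho^{\alpha/2})^{s-1}.$$

**Step 4: the planted experiment.** Let $C'$ be a large constant. Lemma 6.2, applied with the tuple $(a^*)$, gives
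$$\Pr[\text{overflow}]\le3QN^{4\delta}(3\rho^{\alpha/2})^{s-1}+N^{-C'}.\tag{4}$$

For $1\le j\le m$, define a circuit on inputs $(H,(a^*,\tau_1,\dots,\tau_j))$. It runs the simulator. It accepts if $v_m$ is defined and the distinct values among $h(v_1),\dots,h(v_m)$, in order of first appearance, are exactly $\tau_1,\dots,\tau_j$.

In the null experiment the $m$ hashes are independent and uniform, so $p_0\le(m/(N-1))^m$. In the planted experiment, $k_0^jp_1$ is at least the probability that the hashes take exactly $j$ values, all in $K_0$. Apply Lemma 6.2 with tuples of length $j+1$ and sum over $j$. The last term of (3) is then at most
$$m^{m+1}\Big(\frac{k_0}{N-1}\Big)^mN^{4\delta(m+1)}+m\,k_0^mN^{-C'}.\tag{5}$$

It remains to multiply (4) and (5) by $L^m$. We have
$$\frac{Lk_0}{N-1}\le6\rho^{3\alpha/4}\qquad\text{and}\qquad N^{4\delta(m+1)}\le\rho^{-2\alpha m/5}.$$
So the first term of (5) contributes $O(\rho^{\alpha m/3})=O(n^{-C-1})$. Choosing $s$ and $C'$ large enough makes each other term contribute at most $n^{-C-1}$. ∎

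*Proof of Theorem 1.* Suppose $T\le n^{3-\epsilon}/k^2=k\rho^{-3}n^{-\epsilon}$. Since $T\ge k/2$, we have $\rho\le n^{-\epsilon/4}$. Apply Lemma 6.3 with $\alpha=\beta=\epsilon/4$ and $C=c+3$, and take
$$Q=\lfloor\rho^{-3+2\alpha}\rfloor,\qquad M=\lfloor\rho^{-1+\alpha}\rfloor.$$
The program has at most $n^c$ nodes, so each $\mathcal T_w$ is computed by a circuit of polynomial size.

We have $T/Q\le2kn^{-3\epsilon/4}$ and $M\to\infty$. By (2), a successful run has $o(k)$ stages, so one of them writes $m$ distinct clique vertices. By Lemma 6.3, (1) and a union bound over $w$, this has probability at most $n^c(n+1)n^{-c-3}<1/n$. ∎

### 6.4 A tight unconditional tradeoff for communities

**Lemma 6.4.** *For every $\beta\in(0,1]$ there is $c_0>0$ such that the following holds. Let $Q\le c_0\mu^{-4}/\ln^2n$, and let $m$ be an integer with $1\le m\le\mu^2Q$. Suppose a decision tree makes at most $Q$ queries to $A$ and labels a set $O$ of at most $m$ rows. Then*
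$$\Pr\Big[\Big|\sum_{u\in O}\hat x_ux_u\Big|\ge\beta m\Big]\le2e^{-\beta^2m/4}+3n^{-m}.$$

*Proof.* Put $d=\lceil\mu^{-2}\rceil\le2\mu^{-2}$ and $\eta=\beta^2/4$. Immediately after the $d$-th query in a column $v$, we reveal $y_v$. Let $\omega$ be the history of answers and revealed labels. Let $P_x$ be its law given $x$, averaged over $y$.

Write $x^F$ for $x$ with the signs in $F$ flipped. Steps 1–3 show that, for every $x$ and every $F$ with $|F|\le m$,
$$P_x\big[P_x(\omega)>e^{\eta m}P_{x^F}(\omega)\big]\le3n^{-3m}.\tag{6}$$

**Step 1: the effect of one observation.** Given $x$ and the history so far, the column labels are independent. For an unrevealed column $v$, let $a$ and $b$ be the sums of $x_uA_{uv}$ over its queried rows inside and outside $F$, respectively. Let $\theta=\operatorname{artanh}\mu\le2\mu$. The conditional mean of $y_v$ is $\tanh\theta(b+a)$ under $x$, and it is $\tanh\theta(b-a)$ under $x^F$.

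Let $Z_t$ be the logarithm of the ratio between the conditional probabilities of the $t$-th observation under $x$ and under $x^F$. Then $|Z_t|\le e_t$, where $e_t$ is determined by the past as follows.

| Observation | $e_t$ |
|---|---|
| entry of an unrevealed column, row outside $F$ | $8\mu^2\lvert a\rvert$ |
| entry of an unrevealed column, row in $F$ | $8\mu^2\lvert b\rvert$ |
| revelation of $y_v$ | $8\mu\lvert a\rvert$ |
| entry of a revealed column, row in $F$ | $4\mu$ |
| entry of a revealed column, row outside $F$ | $0$ |

To check the entries, note that $|\ln\frac{1+q}{1+q'}|\le2|q-q'|$ when $|q|,|q'|\le\frac12$. In the first line, the two conditional means differ by at most $2\mu\theta|a|$. In the second, the row's sign also flips, so they differ by
$$\mu\,|\tanh\theta(b+a)-\tanh\theta(a-b)|\le2\mu\theta|b|.$$
In the fourth line they differ by $2\mu$. For the third line, use that $z\mapsto\pm\theta z-\ln\cosh\theta z$ is $2\theta$-Lipschitz.

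**Step 2: the total variance.** We bound $V=\sum_te_t^2$ under $P_x$. Given $x$ and $y$, the products $x_uy_vA_{uv}$ are independent signs with mean $\mu$, and each query reads a new one. We may therefore generate them in advance. Each column gets two independent sequences, one for the rows in $F$ and one for the other rows, and these are consumed in order.

Let $\chi_v\ge1$ be the maximum of $W_j^2/j$ over both sequences of column $v$ and all $j\le\min(d,n)$, where $W_j$ is the $j$-th partial sum. The variables $\chi_v$ are independent.

Let $r_v\le d$ be the number of queries made in column $v$ while it is unrevealed. Up to and including the revelation, $a^2\le m\chi_v$ and $b^2\le r_v\chi_v$. A column has at most $m$ entries in rows of $F$, and a revealed column has $\mu^2r_v\ge1$. Summing the table gives
$$V\le208\,\mu^4m\sum_vr_v\chi_v.$$

Since $\mathbb EW_j=\mu j\le\sqrt{2j}$, Hoeffding's inequality gives $\Pr[\chi_v>z]\le4ne^{-z/8}$ for $z\ge8$. Put $Y_v=\max(\chi_v-24\ln n,\,0)$. Then $\Pr[Y_v>z]\le4n^{-2}e^{-z/8}$, and so $\mathbb Ee^{Y_v/16}\le1+4n^{-2}$. By independence and Markov's inequality,
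$$\Pr\Big[\sum_vY_v>48m\ln n\Big]\le2n^{-3m}.$$
Outside this event we use $\sum_vr_v\le Q$ and $dm\le2Q$ to obtain
$$\sum_vr_v\chi_v\le24Q\ln n+48\,dm\ln n\le120\,Q\ln n.$$
Hence $V\le V^*:=25000\,c_0\,m/\ln n$, except with probability $2n^{-3m}$.

**Step 3: concentration.** Under $P_x$, and given the past, $\mathbb Ee^{-Z_t}=1$. Hoeffding's lemma states that $\ln\mathbb Ee^{\lambda Z_t}\le\lambda\mathbb EZ_t+\lambda^2e_t^2/2$. Taking $\lambda=-1$ shows that $\mathbb EZ_t\le e_t^2/2$. So for $\lambda\ge1$, the partial products of $\exp(\lambda Z_t-\lambda^2e_t^2)$ form a supermartingale.

Choose $\lambda=(4\ln n)/\eta$ and $c_0=\eta^2/400000$. Then
$$P_x\Big[\sum_tZ_t>\eta m,\ V\le V^*\Big]\le e^{-\lambda\eta m+\lambda^2V^*}=n^{-3m}.$$
Since $\sum_tZ_t=\ln(P_x(\omega)/P_{x^F}(\omega))$, this and Step 2 prove (6).

**Step 4: stable histories cannot predict.** Call $(x,\omega)$ *stable* if $P_x(\omega)\le e^{\eta m}P_{x^F}(\omega)$ for all $F$ with $|F|\le m$. There are at most $n^{2m}$ such sets. By (6), stability fails with probability at most $3n^{-m}$.

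The history $\omega$ determines $O$ and $\hat x$. Let $\bar P_x(\omega)$ be the average of $P_{x^F}(\omega)$ over all $F\subseteq O$. It does not depend on the coordinates of $x$ in $O$, and its average over $x$ is $\Pr[\omega]$. For a stable pair, $P_x(\omega)\le e^{\eta m}\bar P_x(\omega)$.

Let $E$ be the event in the statement of the lemma. For fixed $\omega$, a uniform choice of the coordinates of $x$ in $O$ satisfies $E$ with probability at most $2e^{-\beta^2m/2}$. Therefore
$$\Pr[E\text{ and stable}]\le e^{\eta m}\sum_\omega\mathbb E_x\big[\mathbf 1_E\,\bar P_x(\omega)\big]\le2e^{\eta m-\beta^2m/2}\sum_\omega\Pr[\omega]=2e^{-\beta^2m/4}.\qquad∎$$

*Proof of Theorem 3.* Let
$$\beta=\gamma/3,\qquad M=m=\lceil12S/\beta^2\rceil,\qquad Q=\lfloor c_0\mu^{-4}/\ln^2n\rfloor.$$
If $c$ is small enough, the hypothesis on $S$ gives $m\le\mu^2Q\le n$. We stop a tree $\mathcal T_w$ if it is about to label a row twice, which never happens in a successful run.

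Suppose $T\le nQ/m$. By (2), a successful run has at most $3n/m$ stages. The sums $\sum_u\hat x_ux_u$ over these stages add up to at least $\gamma n$ in absolute value. So one of them is at least $\beta m$ in absolute value.

By Lemma 6.4 and a union bound over the starting node, this has probability at most $2^S\cdot5e^{-3S}\le5n^{-3}<1/n$. Hence $T>nQ/m$, which is the claimed bound. ∎

## 7 Auxiliary Lemmas

**Lemma 7.1.** *Let $B$ be the adjacency matrix of $G(N',p)$ with $p$ subtracted from each off-diagonal entry. Let $N'\le N$ and $w\ge1$. With probability $1-o(1)$ as $N\to\infty$, every vertex set $W$ with $|W|\le w$ satisfies $\|B[W]\|\le4\sqrt{w\ln N}$.*

*Proof.* For a fixed unit vector $z$, the form $z^\top Bz$ is a sum of independent centred terms whose squared ranges add up to at most $2$. By Hoeffding's inequality, $\Pr[|z^\top Bz|>u]\le2e^{-u^2}$.

The unit sphere on $W$ has a $\frac14$-net of size at most $9^w$, and $\|B[W]\|$ is at most twice the maximum of $|z^\top Bz|$ over this net. Take $u=2\sqrt{w\ln N}$, and apply a union bound over the at most $(N+1)^w$ sets $W$ and their nets. ∎

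## References

[Abr91] K. Abrahamson. Time-space tradeoffs for algebraic problems on general sequential machines. *J. Comput. Syst. Sci.*, 1991.

[BBH18] M. Brennan, G. Bresler and W. Huleihel. Reducibility and computational lower bounds for problems with planted sparse structure. *COLT*, 2018.

[BC82] A. Borodin and S. Cook. A time-space tradeoff for sorting on a general sequential model of computation. *SIAM J. Comput.*, 1982.

[Bea91] P. Beame. A general sequential time-space tradeoff for finding unique elements. *SIAM J. Comput.*, 1991.

[DFH+15] C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold and A. Roth. Preserving statistical validity in adaptive data analysis. *STOC*, 2015.

[DRV10] C. Dwork, G. Rothblum and S. Vadhan. Boosting and differential privacy. *FOCS*, 2010.

[GHPS26] S. Garg, J. Hastings, C. Pabbaraju and V. Sharan. A unified approach to memory-sample tradeoffs for detecting planted structures. arXiv:2603.00770.

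[GSV26] S. Garg, J. Sundaresan and S. Velusamy. XOR-functions and beyond in the random query model. arXiv:2611.04353.

[HMP21] W. Huleihel, A. Mazumdar and S. Pal. Random subgraph detection using queries. arXiv:2110.00744.

[HS24] S. Hirahara and N. Shimizu. Planted clique conjectures are equivalent. *STOC*, 2024.

[HWX15] B. Hajek, Y. Wu and J. Xu. Computational lower bounds for community detection on random graphs. *COLT*, 2015.

[Kuč95] L. Kučera. Expected complexity of graph partitioning problems. *Discrete Appl. Math.*, 1995.

[MAC20] J. Mardia, H. Asi and K. A. Chandrasekher. Finding planted cliques in sublinear time. arXiv:2004.12002.

[Mar21] J. Mardia. Is the space complexity of planted clique recovery the same as that of detection? *ITCS*, 2021.

[MVW24] J. Mardia, K. A. Verchand and A. S. Wein. Low-degree phase transitions for detecting a planted clique in sublinear time. *COLT*, 2024.

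[Raz16] R. Raz. Fast learning requires good memory: a time-space lower bound for parity learning. *FOCS*, 2016.

[RS20] M. Z. Rácz and B. Schiffer. Finding a planted clique by adaptive probing. *ALEA*, 2020.

[RWYZ21] C. Rashtchian, D. P. Woodruff, P. Ye and H. Zhu. Average-case communication complexity for statistical problems. *COLT*, 2021.
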